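# The Complete Finite-Size Operator Product Expansion in the $O(N)$ Vector Model for $2<d<4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the propagator of the auxiliary field of the $O(N)$ vector model on a periodic strip of width $L$, at leading order in $1/N$. We prove that its complete position-space operator product expansion, with all products of higher-spin currents and all double-twist operators, converges absolutely to the propagator for $|x|<L$. This radius is sharp. The result holds for every $2<d<4$ and every coupling, so it covers both finite-size scaling and the finite-temperature transition. It also shows that this correlator has no bouncing singularity at $N=\infty$.

## I. Introduction

A critical system on a periodic strip of width $L$, or at temperature $1/L$, has the same short-distance structure as in the bulk. Its two-point functions should therefore follow from the bulk operator product expansion (OPE), with $L$ entering through one-point functions [3]. At finite central charge, radial quantisation gives convergence for $|x|<L$ [5]. This property can be lost at large $N$. In theories dual to Einstein gravity, the products of stress tensors sum to a function with a "bouncing" singularity at $|x|=L/(2\sin\frac{\pi}{d})$, beyond which the OPE diverges [7,8].

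In the $O(N)$ vector model, the correlators of the fundamental field and of the $O(N)$ current are built from free massive propagators at $N=\infty$, and their OPEs are well understood [5,6]. The propagator of the auxiliary field $\lambda$ is harder. It is the inverse of a one-loop bubble, and so contains arbitrary products of higher-spin currents.

Petkou and Vlachos [1] matched its leading terms to the identity, $\lambda$ and the stress tensor, for finite-size scaling and for the finite-temperature transition. In [2] they showed that the gap equation cancels the scalar "shadow" terms of the bubble. Large-momentum expansions in $d=3$ appear in [4]. These results are asymptotic, and do not see the double-twist operators. Recently Komargodski [8, footnote 5] remarked that the critical $O(N)$ model most likely has no bounce. We know of no earlier convergence result for this correlator.

In this note we replace the matching of leading terms by an exact statement. We show that **a)** the multi-trace sector converges in a domain much larger than the ball $|x|<L$, **b)** the complete OPE converges to the propagator in that ball and in no larger one, and **c)** there is no singularity on the second sheet in complex time.

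## II. The $O(N)$ Vector Model on the Strip

As in [1], the auxiliary field is $\sigma=M^2+i\lambda/\sqrt N$ and the coupling $g$ has bulk critical value $g_*$. We write
$$\nu=\tfrac d2-1\in(0,1),\qquad x=(\tau,\mathbf x),\qquad r=|\mathbf x|,\qquad z=\tau+ir,\qquad \bar z=\tau-ir .$$
Momenta are $P=(\omega_n,\mathbf p)$ with $\omega_n=2\pi n/L$. For non-integer $d$, the Fourier transform in $\mathbf x$ means the Hankel transform of order $(d-3)/2$.

At $N=\infty$ the fundamental field has the two-point function
$$G(x)=\kappa+\sum_{k\in\mathbb Z}G_M(\tau-kL,r),\qquad G_M=\frac{1}{(2\pi)^{d/2}}\Big(\frac M{|x|}\Big)^{\nu}K_\nu(M|x|),\tag{1}$$
where $\kappa=\langle\phi\rangle^2/N$. Either $M>0$ and $\kappa=0$, or $d>3$, $M=0$ and $\kappa\ge0$ [9]. The propagator of $\lambda$ is $2D$, where
$$D(P)=1/B(P),\qquad B=\text{Fourier transform of }G^2-\kappa^2 .\tag{2}$$

Treat $z,\bar z$ as independent complex variables. Let $\Omega$ be the complex plane cut along $(-\infty,-L]$ and $[L,\infty)$, and let
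$$W=\{(z,\bar z):\ \text{the closed triangle with vertices }0,z,\bar z\text{ lies in }\Omega\}.$$
This open set contains the bidisc $|z|,|\bar z|<L$, the diagonal $z=\bar z\in\Omega$, and the sets $\Omega\times(-L,L)$ and $(-L,L)\times\Omega$. We call a function *admissible* if it is holomorphic on $W$ and even in both $\tau$ and $r$.

The kernel with Fourier transform $P^{-a}$ is
$$I_a(x)=\frac{\Gamma(\frac{d-a}2)}{2^a\pi^{d/2}\Gamma(\frac a2)}\,|x|^{a-d}.\tag{3}$$
Separating the two Bessel series in the $k=0$ term of (1) gives
$$G=I_2\,\alpha+H,\qquad \alpha={}_0F_1(;1-\nu;M^2x^2/4).\tag{4}$$
The $k$-th image is a function of $(z-kL)(\bar z-kL)$, so $H$ is admissible. With $Y_l(x)=|x|^lC_l^{\nu}(\tau/|x|)$, Gegenbauer's addition theorem gives
$$H=\sum_{l\ \rm even}h_l\,Y_l(x)\,{}_0F_1(;\nu+l+1;M^2x^2/4),\tag{5}$$
$$h_l=\delta_{l0}\Big[\kappa+\frac{\Gamma(-\nu)M^{2\nu}}{(4\pi)^{d/2}}\Big]+\frac{2\,(M/2)^l}{(2\pi)^{d/2}(\nu)_l}\sum_{k\ge1}\Big(\frac M{kL}\Big)^\nu K_{\nu+l}(MkL).\tag{6}$$
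For $l\geq2$, $h_l$ is proportional to $\langle J_l\rangle/N$, where $J_l$ is the spin-$l$ current [5]. The gap equation reads
$$h_0=1/g-1/g_* .\tag{7}$$

## III. The CFT Expansion

For admissible $f$, let $[f]_a=f(i\partial_P)P^{-a}$. This is the formal series obtained by Fourier transforming $fI_a$ term by term. From (3), for even $l$,
$$[x^{2n}Y_l]_a=(-4)^{n+l/2}\,(\tfrac a2)_{n+l}\,(\tfrac a2-\nu)_n\,\frac{Y_l(P)}{P^{a+2n+2l}} .\tag{8}$$

The non-analytic part of $G^2$ is $(I_2\alpha)^2+2I_2\alpha H$. We apply (8) together with
$${}_0F_1(;p;u)\,{}_0F_1(;q;u)={}_2F_3(\tfrac{p+q}2,\tfrac{p+q-1}2;p,q,p+q-1;4u).$$
With $V=(1+4M^2/P^2)^{1/2}$ and $y=\omega/P$, the resulting series is
$$\hat B=b\,P^{d-4}V^{d-3}+2[\alpha H]_2,\qquad b=\frac{\Gamma(1-\nu)\Gamma(\nu)^2}{(4\pi)^{d/2}\Gamma(2\nu)},\tag{9}$$
$$[\alpha H]_2=\sum_{l\ \rm even}\frac{(-4)^{l/2}\,l!\,h_l\,C^\nu_l(y)}{P^{2+l}}\;{}_2F_1\Big(\frac{l+1}2,\frac{l+2}2;\nu+l+1;-\frac{4M^2}{P^2}\Big).\tag{10}$$
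In $d=3$, $(I_2\alpha)^2-bI_1$ is entire, in agreement with (9). The $l=0$ term of (10) is the shadow series of [2]. The formal inverse of $\hat B$ is
$$\frac1{\hat B}=\frac{P^{4-d}V^{3-d}}{b}\sum_{j\ge0}(-K)^j,\qquad K=\frac2b\,P^{4-d}V^{3-d}\,[\alpha H]_2 .\tag{11}$$

Each monomial $M^{2k}h_{l_1}\cdots h_{l_j}$ in (11) has dimension $\Delta=2k+\sum_i(d-2+l_i)$. It multiplies a finite, $L$-independent combination of terms $C^\nu_l(y)P^{4-d-\Delta}$ with $l\le\sum_il_i$. The Fourier transform of such a term is
$$\frac{(-1)^{l/2}\,\Gamma(\frac{4+l-\Delta}2)}{2^{\Delta+d-4}\pi^{d/2}\,\Gamma(\frac{\Delta+l+d-4}2)}\;|x|^{\Delta-4}\,C^\nu_l(\tau/|x|).\tag{12}$$
At a pole of the numerator a logarithm appears, defined up to a polynomial. These terms form the *multi-trace sector*. Analytic terms $x^{2n}Y_l$ have the dimension $4+2n+l$ of $[\lambda\lambda]_{n,l}$ and form the *double-twist sector*.

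The series (11) is only formal, because of the factor $l!$ in (10). To treat powers and logarithms together in position space, set $\epsilon_j=\nu j-\lfloor \nu j+\frac12\rfloor$ and
$$\ell_j=\frac{(x^2/L^2)^{\epsilon_j}-1}{\epsilon_j},\qquad \ell_j=\ln\frac{x^2}{L^2}\ \text{ if }\epsilon_j=0 .\tag{13}$$

**Theorem.** *For $2<d<4$ and every saddle point of Sec. II,*
$$D(x)=\sum_{j\ge0}D_j(x)+F(x),\qquad D_j=x^{-4}(u_j+\ell_jv_j),\tag{14}$$
*where $D_j$ is, up to an admissible function, the term-by-term Fourier transform of the $j$-th term of (11). Moreover:*

**a)** *The functions $u_j,v_j$ are admissible, and $|u_j|+|v_j|\le C^{j+1}/\Gamma(1+\nu j)^2$ on each compact subset of $W$, with $C$ depending on the subset.*

**b)** *$F$ is holomorphic for $|z|,|\bar z|<L$. When $u_j,v_j,F$ are expanded in $x^{2n}Y_l$, the series (14) converges absolutely in this bidisc for $x^2\neq0$, on every sheet of $\ln x^2$. The radius $L$ cannot be increased.*

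**c)** *At $r=0$, the function $D$, continued any number of times around $\tau=0$, is holomorphic for $0<|\tau|<L$ and in both strips $0<\pm{\rm Re}\,\tau<L$.*

Splitting $\ell_j$ into two powers costs a factor $1/|\epsilon_j|$. Unless $d$ is a Liouville number, this grows at most polynomially in $j$ over the nonzero $\epsilon_j$. By a), the series then also converges absolutely when written in plain powers and logarithms.

## IV. The Multi-Trace Sector

We prove a) by writing products of momentum-space series as averages over causal diamonds. The tools are Riesz's distributions and the beta integral on the light cone [11]. Let
$$R_a(s)=c_a\,s_+^{(a-d)/2},\qquad c_a^{-1}=2^{a-1}\pi^\nu\,\Gamma(\tfrac a2)\,\Gamma(\tfrac a2-\nu).\tag{15}$$
For $a\ge2\nu$ this is a positive measure, proportional to $\delta(s)$ at $a=2\nu$. Placed in the forward light cone of $d$-dimensional Minkowski space, it has Laplace transform $P^{-a}$.

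**Lemma.** *For $a,a'\ge2\nu$ there is a probability measure $\mu$ on real symmetric $2\times2$ matrices $0\le A\le1$ such that, for admissible $f,g$,*
$$[f]_a[g]_{a'}=[f\star g]_{a+a'},\qquad (f\star g)(z,\bar z)=\int f(AZ)\,g((1-A)Z)\,d\mu(A).\tag{16}$$
*Here $Z={\rm diag}(z,\bar z)$, and $f$ of a matrix means $f$ of its two eigenvalues. The function $f\star g$ is admissible. For every compact convex $\mathcal K\subset\Omega$ containing $0$, the supremum norm on $\mathcal K\times\mathcal K$ obeys*
$$\|f\star g\|_{\mathcal K}\le\|f\|_{\mathcal K}\,\|g\|_{\mathcal K}.\tag{17}$$

*Proof.* Since $\star$ preserves degree, it suffices to prove (16) for polynomials. Then $[f]_a$ is the Laplace–Hankel transform of $\theta(t)R_a(t^2-r^2)f(\tau=it,r)$. The product in (16) is therefore the transform of a convolution.

Write the integration point as $(\xi_0,\xi_1,\varrho)$, where $\xi_1$ is along $\mathbf x$ and $\varrho$ is the transverse radius. The measure is proportional to $\varrho^{d-3}d\varrho\,d\xi_0\,d\xi_1$, which is positive and locally finite for $d>2$. Put
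$$\Xi=\begin{pmatrix}\xi_0+\xi_1&\varrho\\ \varrho&\xi_0-\xi_1\end{pmatrix},\qquad X={\rm diag}(t+r,t-r).$$
The integration region is $0<\Xi<X$. For $a,a'>2\nu$, the substitution $\Xi=X^{1/2}AX^{1/2}$ extracts the factor $(\det X)^{(a+a'-d)/2}$ and leaves (16), with
$$d\mu\propto(\det A)^{(a-d)/2}\det(1-A)^{(a'-d)/2}\,|A_{12}|^{d-3}\,dA .$$
The case $f=g=1$ shows that $\mu$ has mass one. If $a$ or $a'$ equals $2\nu$, take a weak limit of these measures, using the continuity of (8) in $a$.

Now let $z,\bar z\in\mathcal K$. The matrix $AZ$ has the same eigenvalues as $A^{1/2}ZA^{1/2}$. Each has the form $|q_1|^2z+|q_2|^2\bar z$, where $q=A^{1/2}v$ for a unit eigenvector $v$. Since $|q|\le1$, the eigenvalues lie in $\mathcal K$. The same holds for $(1-A)Z$, which proves (17). A symmetric holomorphic function of the eigenvalues is holomorphic in the trace and determinant, and the interiors of the sets $\mathcal K\times\mathcal K$ cover $W$. Hence $f\star g$ is admissible. ∎

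The relations $x^2I_a=-a(a-2\nu)I_{a+2}$ and $-\partial^2I_a=I_{a-2}$ give
$$[x^2f]_a=-a(a-2\nu)[f]_{a+2},\qquad P^2[f]_a=\Big[f+\frac{2\,x\!\cdot\!\partial f}{a-2}\Big]_{a-2}-[\partial^2f]_a .\tag{18}$$

Call a series *basic* if it equals $[f]_{2\nu}+[g]_{2\nu+2}$ with $f,g$ admissible. For any real $\gamma$, $P^{-2\nu}V^\gamma$ is basic. Indeed, (8) gives $f=1$ and $g$ entire in $x^2$.

The series $K$ is basic too. Since $2>2\nu$, the Lemma turns $P^{-2\nu}V^{3-d}[\alpha H]_2$ into a sum of terms with indices $d$ and $d+2$. Multiplying by $P^2$ and using (18) leaves only the indices $2\nu$ and $d=2\nu+2$.

Now consider
$$\hat S=\frac1{(P^2+4M^2)\hat B}=\frac{P^{-2\nu}V^{1-d}}b\sum_{j\geq0}(-K)^j .$$
Its $j$-th term is a product of $j+1$ basic series. By the Lemma it equals
$$\sum_{i=0}^{j+1}[f_{ji}]_{a_{ji}},\qquad a_{ji}=2\nu(j+1)+2i,\qquad \sum_i\|f_{ji}\|_{\mathcal K}\le C_{\mathcal K}^{\,j+1}.\tag{19}$$

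To return to position space, put $\delta=(a-d)/2$, so that $I_a=-c_a(x^2)^\delta/(2\sin\pi\delta)$. If $n=\lfloor\delta+\frac12\rfloor\ge0$, we remove the nearby pole by subtracting a polynomial:
$$\tilde I_a=-c_a\,\frac{(x^2)^\delta-L^{2\delta-2n}x^{2n}}{2\sin\pi\delta}.\tag{20}$$
For $n<0$ we set $\tilde I_a=I_a$. Define
$$S_j=\sum_i\tilde I_{a_{ji}}f_{ji},\qquad D_j=(-\partial^2+4M^2)S_j .$$

For $a=a_{ji}$ we have $\delta=\nu j+i-1$ and $\delta-n=\epsilon_j$. For $n\geq 0$, $\tilde I_a$ is thus $c_ax^{2n}\ell_j$ times a factor bounded uniformly in $j$, because $|\sin\pi\epsilon_j|\ge2|\epsilon_j|$. The finitely many terms with $n=-1$ are multiples of $x^{-2}(1+\epsilon_j\ell_j)$.

Since $x^2\,d\ell_j/dx^2=1+\epsilon_j\ell_j$, the function $D_j$ has the form (14). Finally, $c_{a_{ji}}\le C^{j+1}/\Gamma(1+\nu j)^2$. Together with (19) and Cauchy's estimates for the derivatives, this proves a).

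## V. The Double-Twist Sector

It remains to compare this series with the exact propagator. Let $S(P)=1/((P^2+4M^2)B(P))$, so that $D=(-\partial^2+4M^2)S$. We treat $r$ as Euclidean time and show that $S$ and $\sum_jS_j$ have the same commutator.

### A. Spectral representation

At fixed $\omega_n$, $B$ is $2\kappa/P^2$ plus a sum of $(d-1)$-dimensional bubbles with masses $m_k$ and $m_{n-k}$, where $m_k^2=\omega_k^2+M^2$. Their thresholds obey $(m_k+m_{n-k})^2\ge\omega_n^2+4M^2$. Hence $B$ has the form
$$\Phi(\omega_n,p)=\int_{s\ge\omega_n^2+4M^2}\frac{d\rho_n(s)}{s+p^2},\qquad\rho_n\ge0,\tag{21}$$
with $\int d\rho_n/(1+s)$ polynomially bounded in $n$.

Thus $B$ is a Stieltjes function of $\zeta=P^2+4M^2$. If $f\neq0$ is a Stieltjes function, so is $1/(\zeta f(\zeta))$ [12]. Restricting the loop momentum to a ball of radius $1+|P|$ gives $B\ge c(1+P^2)^{\nu-1}$. So $S$ vanishes at large $p$, and it too has the form (21).

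In position space, (21) reads
$$\Phi(\tau,r)=\frac1{(4\pi)^\nu\Gamma(\nu)L}\sum_n\int d\rho_n(s)\int_{\sqrt s}^\infty dE\,(E^2-s)^{\nu-1}e^{i\omega_n\tau-Er}.\tag{22}$$
This is the Fourier–Laplace transform of a tempered measure supported in $E\ge|\omega_n|$. It is holomorphic in the tube
$$T_+=\{{\rm Re}\,r>|{\rm Im}\,\tau|\}=\{{\rm Im}\,z>0>{\rm Im}\,\bar z\},$$
with distributional boundary values. Evenness in $r$ defines it on the opposite tube $T_-$. The jump between the tubes is
$$J[\Phi](t,\tau)=-i\big[\Phi(\tau,-it+0)-\Phi(\tau,it+0)\big],\tag{23}$$
which is odd in $t$. We need it on the square $Q=\{|t|+|\tau|<L\}$, that is, for real $z,\bar z\in(-L,L)$.

### B. Reduction to two dimensions

Integration over the $d-2$ non-compact spatial directions acts on the jump as
$$(\mathcal AJ)(t,\tau)=\frac{2\pi^\nu}{\Gamma(\nu)}\int_0^t dt'\,t'\,(t^2-t'^2)^{\nu-1}J(t',\tau),\tag{24}$$
extended as an odd function of $t$. On an odd test function $\varphi$, the transpose of $\mathcal A$ is a Weyl fractional integral of $\varphi/t$ in the variable $t^2$. This is a bijection of the odd test functions supported in $Q$. So $\mathcal A$ is defined and injective on odd distributions on $Q$.

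A free field of mass $\sqrt s$ has commutator $\sin(\sqrt s\,t)/\sqrt s$ at zero spatial momentum. Therefore
$$\mathcal AJ[\Phi]=\frac1L\sum_ne^{i\omega_n\tau}\int d\rho_n(s)\frac{\sin\sqrt s\,t}{\sqrt s}=\Phi^R(t,\tau)-\Phi^R(-t,\tau).\tag{25}$$
Here $\Phi^R$ is the distribution on the $(t,\tau)$ cylinder, supported in $t\ge0$, whose Laplace–Fourier transform is $\Phi(\omega_n,p)$. In particular $(\Box+4M^2)B^R*S^R=\delta$, where $\Box=\partial_t^2-\partial_\tau^2$.

For the local terms, (20) gives $J[\tilde I_af]={\rm sgn}(t)R_a(t^2-\tau^2)f$ on $Q$, with $f$ evaluated at $r^2=-t^2$. Define $[f]_a^R=\theta(t)\,\mathcal AJ[\tilde I_af]$. It is supported in $|\tau|\le t$. For polynomial $f$, its Laplace–Fourier transform on the plane is $[f]_a$, since multiplication by $f$ again acts as $f(i\partial_P)$.

Fix $L'<L$. For $a\ge2\nu$ and $|\tau|\le t\le L'-|\tau|$, positivity of $R_a$ gives
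$$\big|[f]_a^R\big|\le\frac{(t^2-\tau^2)^{a/2-1}}{2^{a-1}\Gamma(a/2)^2}\;\sup_{[-L',L']^2}|f| .\tag{26}$$

By (8), $\hat B=b[1]_{4-d}+[w]_{6-d}+2[\alpha H]_2$ with $w$ entire. Only the first index can lie below $2\nu$. For that pure power the same statements follow by analytic continuation in $a$, and its kernel is locally integrable because $d<4$.

By (19) and (26), the series $\hat B$ and $\hat S$ therefore define functions $\hat B^R,\hat S^R\in L^1_{\rm loc}(Q)$. Their expansions in homogeneous terms converge absolutely in $L^1_{\rm loc}(Q)$. A convolution at a point of $Q$ involves only the causal diamond between that point and the origin, which lies in $Q$. We may thus convolve term by term and collect terms of equal degree, obtaining
$$(\Box+4M^2)\,\hat B^R*\hat S^R=\delta\quad\text{on }Q .\tag{27}$$

### C. Equality of the commutators

First, $B^R=\hat B^R$ on $Q$. Indeed, $H^2-\kappa^2$ has no jump on $Q$, so by (25) the difference $B^R-\hat B^R$ is even in $t$. It is therefore supported at $t=0$. After smearing in $\tau$ it is a finite sum of derivatives of $\delta(t)$, whose Laplace transform is a polynomial in $p$. This polynomial vanishes, because $B(\omega_n,p)\to0$ as $p\to\infty$ and $\hat B^R$ is locally integrable.

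Next, let $\|\tau\|$ be the distance from $\tau$ to $L\mathbb Z$. On the cylinder define
$$\mathcal C=\{t\ge\|\tau\|\},\qquad \mathcal N=\{(t,\tau)\in\mathcal C:\ t+\|\tau\|\ge L'\}.$$
Then $\mathcal N+\mathcal C\subset\mathcal N$, and $t\ge L'/2$ on $\mathcal N$.

Let $\tilde B,\tilde S$ be $\hat B^R,\hat S^R$ truncated to $t+|\tau|<L'$, viewed as functions on the cylinder. We have just shown that $B^R-\tilde B$ is supported in $\mathcal N$. Hence (27) gives
$$(\Box+4M^2)B^R*\tilde S=\delta+U,\qquad{\rm supp}\,U\subset\mathcal N .$$
Convolving with $S^R$ gives $\tilde S=S^R*(\delta+U)$, so that
$$S^R=\tilde S*\sum_{k\ge0}(-U)^{*k}.$$
The sum is locally finite in $t$, and all terms with $k\ge1$ are supported in $\mathcal N$. Letting $L'\to L$ gives $S^R=\hat S^R$ on $Q$. Since $\mathcal A$ is injective, $J[S]=J[\sum_jS_j]$ on $Q$.

### D. Extension to the bidisc

The function $F_S=S-\sum_jS_j$ is holomorphic on $W\cap T_\pm$, and its two boundary values agree on $Q$. By the edge-of-the-wedge theorem [13], it is holomorphic in a complex neighbourhood of $Q$.

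To enlarge this neighbourhood we use Bochner's tube theorem [13]. It states that a function holomorphic on a tube with open connected base extends to the tube over the convex hull of that base. Put
$$\chi=\ln\frac{L'+z}{L'-z},\qquad\bar\chi=\ln\frac{L'+\bar z}{L'-\bar z}.$$
For $\theta<\pi$, the strip $|{\rm Im}\,\chi|<\theta$ is a lens in the $z$-plane with tips $\pm L'$ and compact closure in $\Omega$. For $\theta=\pi/2$ it is the disc $|z|<L'$.

The open set $W$ contains $\Omega\times(-L,L)$ and its mirror image. By compactness, for each $\theta<\pi$ there is an $\eta>0$ such that $F_S$ is holomorphic when $({\rm Im}\,\chi,{\rm Im}\,\bar\chi)$ lies in
$$(-\eta,\eta)^2\ \cup\ \pm\big((0,\theta)\times(-\eta,0)\big)\ \cup\ \pm\big((0,\eta)\times(-\theta,0)\big).$$
This base is open and connected. Its convex hull contains $|{\rm Im}\,\chi|+|{\rm Im}\,\bar\chi|<\theta$. Letting $\theta\to\pi$ and then $L'\to L$, we find that $F_S$ is holomorphic in the bidisc. Since $F_S$ is even in $r$, so is $F=(-\partial^2+4M^2)F_S$, and $F$ is holomorphic there too.

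Cauchy's estimates now bound the degree-$m$ parts of $F$, $u_j$ and $v_j$. By orthogonality, decomposing such a part into the terms $x^{2n}Y_l$ costs only a power of $m$. Also $|Y_l|\le C_l^\nu(1)\max(|z|,|\bar z|)^l$. With a), this gives absolute convergence.

Absolute convergence in a larger ball would keep $D(\tau,0)$ bounded as $\tau\to L$. By periodicity it diverges there like $(L-\tau)^{-4}$. This proves b).

### E. The second sheet

For $p\ne0$, the thermal Lehmann representation makes $B$ a Stieltjes function of $\omega^2$. Its reciprocal is then a complete Bernstein function [12]. Summing over Matsubara frequencies gives, for $0<\tau<L$,
$$-D(\tau,p)=\int d\mu_p(E)\,\cosh E(\tau-L/2),\qquad\mu_p\ge0 .$$
Integrate over $\mathbf p$ with a factor $e^{-\varepsilon p^2}$ and let $\varepsilon\to0$. By b), $D$ is smooth near $r=0$ for $0<\tau<L$. Monotone convergence then gives the same representation at $r=0$, so $D$ is holomorphic for $0<{\rm Re}\,\tau<L$.

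By a), $\sum_jD_j$ is holomorphic at $r=0$ on the whole logarithmic cover of $\Omega\setminus\{0\}$. Hence $F$ extends to the right strip, and by evenness to the left one. Inserting this in (14) proves c). ∎

## VI. Finite-Size Scaling

At $g=g_*$ we have $h_0=0$, which forces $M>0$. Every term of (11) then has the dimension and spin of a bulk operator $\sigma^kJ_{l_1}\cdots J_{l_j}$ with all $l_i\ge2$ [10]. Its coefficient is a polynomial in the one-point functions, given by (10)–(12), and does not otherwise depend on $L$.

For arbitrary $g$, put $\bar h_l=4\pi^{d/2}h_l/\Gamma(\nu)$. The terms linear in $M^2$ and $h_l$ are
$$D=\frac{I_{d-4}}b\Big[1+\frac{d-3}{4-d}M^2x^2+\sum_{l\ \rm even}\frac{2\,l!\,\Gamma(d-2)}{\Gamma(d-3+l)}\,\bar h_l\,|x|^{d-2}Y_l(x)+\cdots\Big].\tag{28}$$
The corresponding coefficient in $G/I_2$ is $\bar h_l$. For $l=2$ the ratio of the two is $2/\nu=\Delta_\sigma/\Delta_\phi$, as the Ward identity requires. The $M^2$ and $l=2$ terms are those matched in [1].

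Conversely, agreement with the critical bulk OPE forces $h_0=0$. For $d\ne3$, the $l=0$ term of (28) would be a scalar of dimension $d-2$, which the bulk spectrum lacks. For $d=3$ that term vanishes at separated points, but (11) gives a nonzero multiple of $h_0^2/x^2$. This is excluded because the bulk $\langle\sigma\sigma\sigma\rangle$ coefficient vanishes at this order in $d=3$ [10].

The logarithms provide an independent check. We have $\langle\sigma\sigma\rangle_c=-2D/N$ and $\langle\sigma^2\rangle=M^4$ at leading order. The $M^4P^{-d}$ term of (11) gives a multiple of $M^4\ln|x|$, which the OPE identifies with
$$\Delta_{\sigma^2}-2\Delta_\sigma=\frac{8(d-1)(d-3)}{N\,b\,(4\pi)^{d/2}\Gamma(d/2)} .\tag{29}$$
The known bulk exponents at order $1/N$ are [14]
$$\Delta_\sigma=2-\frac{2(d-1)(d-2)}{4-d}\,\eta,\qquad\Delta_{\sigma^2}=4-2(d-1)^2\eta,\qquad\eta=\frac{4(4-d)}{N\,d\,b\,(4\pi)^{d/2}\Gamma(d/2)} .$$
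They reproduce (29) for all $d$.

## VII. Finite-Temperature Transition

For $3<d<4$ the transition occurs at $M=\kappa=0$, where (6) becomes
$$h_l=\frac{\Gamma(\nu)\,\zeta(d-2+l)}{2\pi^{d/2}L^{d-2+l}} .\tag{30}$$
Inserting this in (9) and (10) recovers the expansion of the bubble found in [1,2]. The Theorem applies at the transition and on both sides of it.

The term of dimension $d-2$ was attributed in [1] to a shadow field. By (7), its coefficient $h_0$ is the relevant coupling $1/g-1/g_*$, which is independent of $L$ at fixed $g$. The powers of $h_0$ in (11) are therefore the expansion of the Wilson coefficients in this coupling, as expected from conformal perturbation theory [15]. The transition is thus a state of the perturbed theory, and no operator outside the bulk spectrum is needed. Even at the transition, where the correlation length diverges, the OPE converges with radius $L$.

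## VIII. Results and Outlook

We have shown that the leading-order propagator of the auxiliary field equals its complete OPE for $|x|<L$, for all $2<d<4$ and all couplings. The multi-trace coefficients are finite sums given by (10)–(12). The double-twist coefficients are the Taylor coefficients of $F$. We have bounded their growth but have no closed form for them.

Part c) confirms, for this correlator, the expectation of [8] that the vector model has no bounce. On the time axis its multi-trace sector is regular throughout the cut plane away from the origin, unlike its counterpart in Einstein gravity.

The proof is restricted to leading order in $1/N$. It would be interesting to know whether the radius remains $L$ at each higher order, and whether the method extends to the Gross–Neveu model and to geometries with several finite dimensions.
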